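\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Area}{Area}

\title{Almost all spheres are knotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knots can prevent a triangulated sphere from being shellable or locally constructible. We show that the failure of these properties is typical: for every $d\ge 3$, the locally constructible spheres form an exponentially small fraction of the $d$-spheres with $N$ facets. The proof rests on a pattern theorem that needs no upper bound on the total number of spheres. It also gives the following.
\begin{compactenum}[\rm (1)]
\item For $d\ge4$, consider the $d$-spheres with $N$ facets that a Pachner walk can reach while its volume stays below a fixed tower of exponentials in $N$. Either they are superexponentially many, or they are a vanishing fraction of all spheres.
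\item Almost no sphere becomes locally constructible after a fixed number of barycentric subdivisions.
\item Almost all constructible $3$-spheres are unshellable, and almost all locally constructible $3$-spheres are not constructible.
\end{compactenum}
\end{abstract}

\section{Introduction}

\textsc{Local constructibility} (LC) was introduced by Durhuus and Jonsson \cite{DJ} as a way of counting spheres. The LC $d$-spheres with $N$ facets are exponentially many, and they include all polytopal, shellable and constructible ones \cite{DJ,BZ}. Whether \emph{all} $d$-spheres are exponentially many is a question of Gromov \cite{Gromov}; see \cite{DP} for a recent account. Durhuus and Jonsson conjectured that every $3$-sphere is LC. Benedetti and Ziegler \cite{BZ} disproved this with knots, and Benedetti and Lutz \cite{BL} found a counterexample with $18$ vertices.

These results do not say how common the counterexamples are. If they were rare, the LC spheres would still have the same entropy as all spheres, which is what the physical applications need. On the other hand, it has been expected since Kalai's work \cite{Kalai} that most spheres are not shellable.

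Fix $x>0$, and give a $d$-sphere with $n$ vertices the \emph{weight} $x^{n-d-1}$. The \emph{share} of a family of spheres with $N$ facets is its total weight divided by that of all $d$-spheres with $N$ facets. For $x=1$ this is the ordinary proportion. For $d=3,4$, the weights are those of simplicial quantum gravity at fixed volume \cite{ADJ}, apart from a symmetry factor of size $O(N)$.

\begin{mainthm}\label{main:LC}
Fix $d\ge3$, $q\ge0$ and $x>0$. There is a $c>0$ such that, for all large $N$, the $d$-spheres with $N$ facets whose $q$-th barycentric subdivision is LC have share at most $e^{-cN}$.

The same holds among the $d$-spheres with a prescribed $f$-vector, provided that $n/\Lambda\le g_i\le\Lambda n$ for $2\le i\le \frac{d+1}2$. Here $\Lambda$ is any constant, and $c$ depends on it.
\end{mainthm}

In particular, almost all spheres with $N$ facets are unshellable, and almost none has a perfect discrete Morse function.

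\medskip
\textsc{Pachner walks} are the tool with which physicists sample and count spheres. One starts at the boundary of a simplex and performs random bistellar flips. Benedetti and Lutz asked how far such a simulation has to range before it can meet a complicated $3$-sphere \cite{BL}. In higher dimensions, some triangulations are extremely remote. Nabutovsky and Ben-Av \cite{NB} showed this for certain $4$-manifolds. Lishak and Nabutovsky \cite{LN1,LN2} found exponentially many $4$-spheres whose mutual distances exceed any fixed tower of exponentials. However, simulations found no trace of such barriers, not even in dimension five \cite{AJ,deBakker}. So one could hope that the remote triangulations are statistically negligible. We show that this hope is incompatible with an exponential bound.

Write $\exp_m$ for the $m$-fold iterated exponential. Call a $d$-sphere with $N$ facets \emph{$m$-reachable} if bistellar flips connect it to the boundary of the $(d+1)$-simplex through spheres with at most $\exp_m(N)$ facets. There is no limit on the number of flips.

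\begin{mainthm}\label{main:walk}
Fix $d\ge4$, $m\ge1$, $x>0$ and $A>1$. For all large $N$, either more than $A^N$ of the $d$-spheres with $N$ facets are $m$-reachable, or the $m$-reachable ones have share at most $e^{-N/\log N}$.
\end{mainthm}

The partition function of four-dimensional simplicial gravity exists only if an exponential bound holds. In that case, for large $N$, the walk misses almost all $4$-spheres, at every value of the coupling $x$. The constants involved are far too small to be visible in existing simulations.

\medskip
\textsc{Pattern theorems} are the source of both results. A \emph{patch} is a ball $Y-\Delta$ obtained by deleting a facet $\Delta$ from a sphere $Y$.

\begin{mainthm}\label{main:pattern}
Fix $d\ge3$, $x>0$ and $A>1$. There is a $C>1$ such that the following holds for all large $N$. Let $Y$ be a $d$-sphere with $k$ facets, where $C^k\le\sqrt N$, and let $P=Y-\Delta$. Then any family of at most $A^N$ spheres with $N$ facets, none of which contains $P$, has share at most $\exp(-N/C^k)$.
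\end{mainthm}

There are only $k^{O(k)}$ patches with at most $k$ facets. So in any dimension where Gromov's question has a positive answer, a random sphere contains \emph{all} patches with at most $c\log N$ facets, with probability tending to one.

The method goes back to Kesten \cite{Kesten}. Sumners and Whittington \cite{SW} and Pippenger \cite{Pippenger} used it to show that almost all long lattice polygons are knotted. Versions for planar maps and graphs are in \cite{BGR,MSW}. In those settings the ambient class is known to grow exponentially. Here we assume this only of the family to be shown rare. We also let the pattern grow with $N$, which is essential for Main Theorem~\ref{main:walk}.

Finally, consider the hierarchy of $3$-spheres
\[
\{\text{shellable}\}\subsetneq\{\text{constructible}\}\subsetneq\{\text{LC}\}\subsetneq\{\text{all $3$-spheres}\}.
\]
The first inclusion was recently shown to be strict by Benedetti and Menara \cite{BM}. By taking a connected sum with their example, they also obtained exponentially many constructible unshellable spheres. These turn out to be almost all of the constructible ones.

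\begin{mainthm}\label{main:hierarchy}
Among $3$-spheres with $N$ facets, each class in this hierarchy is an exponentially small fraction of the next.
\end{mainthm}

We do not answer Gromov's question, so Main Theorem~\ref{main:walk} remains a dichotomy. Nor do we settle the proportion of shellable spheres when only the number of vertices is fixed. That count is dominated by spheres with superlinearly many facets, to which the second part of Main Theorem~\ref{main:LC} does not apply.

\section{Background}

\subsection{Spheres, patches and sizes}

Throughout, $d\ge3$ and $x>0$ are fixed, and $\xi=|\log x|$. A \emph{sphere} is a simplicial PL $d$-sphere, counted up to isomorphism. We consider only those $N$ for which spheres with $N$ facets exist; in particular, $N$ is even if $d$ is. The total weight of a family $\mathcal F$ is $w(\mathcal F)$.

A sphere with $N$ facets has at most $N+d$ vertices. Hence its weight lies between $e^{-\xi N}$ and $e^{\xi N}$, and there are at most $N^{O(N)}$ spheres with at most $N$ facets. An embedding of a $d$-ball or $d$-sphere into a sphere is determined by its restriction to one facet. Hence a sphere with $N$ facets has at most $(d+1)!\,N$ automorphisms.

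To \emph{substitute} a patch $P=Y-\Delta$ for a facet $F$ of $X$, we delete $F$ and identify $\partial F$ with $\partial\Delta$, keeping all other vertices distinct. The result is a sphere of weight $w(X)w(Y)$. Whenever we count substitutions, the identification is fixed in advance. An \emph{occurrence} of $P$ in a sphere is a subcomplex isomorphic to $P$.

\begin{lemma}\label{lem:patch}
Let $P=Y-\Delta$, where $Y$ has $k$ facets, and let $Z$ be a sphere.
\begin{compactenum}[\rm (i)]
\item Each facet of $Z$ lies in at most $(d+1)!\,k$ occurrences of $P$.
\item If $P\subset Z$, the identity of $P$ extends to a PL homeomorphism $Z\to Y$.
\item If $P\subset Z$, the identity of $P$ extends to a simplicial map $Z\to Y$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Choose the facet of $P$ that maps to the given one, and the bijection between their vertices.

(ii) The closure of $Z-P$ is a PL ball with boundary $\partial\Delta$, by Newman's theorem \cite{RS}. Extend the identity of $\partial \Delta$ by coning.

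(iii) Send all vertices outside $P$ to one vertex of $\Delta$. A facet outside $P$ meets $P$ only in $\partial\Delta$, so it is mapped into $\Delta$.
\end{proof}

We use two notions of \emph{size}:
\begin{compactenum}[(a)]
\item the number $s(X)=N-2$;
\item the vector $s(X)=(h_1,g_2,\dots,g_r)$, where $r=\lfloor\frac{d+1}2\rfloor$, $h_1=n-d-1$ and $g_i=h_i-h_{i-1}$.
\end{compactenum}
Both are additive: substituting $Y-\Delta$ for a facet adds $s(Y)$ to the size. By the Dehn--Sommerville equations, the size (b) determines the $f$-vector, and
\[
N-2=d\,h_1+\sum_{i=2}^r(d+2-2i)\,g_i .
\]
So in both cases $N-2=|s(X)|$, where $|\cdot|$ is a linear form with positive coefficients. In case (a) all sizes of spheres are \emph{admissible}. In case (b) we fix $\Lambda$ and call a size admissible if $n/\Lambda\le g_i\le\Lambda n$ for $2\le i\le r$. For admissible $s$, the coordinates of $s/|s|$ are bounded below by a positive constant.

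\begin{lemma}\label{lem:host}
Let $u_j$ be integer vectors and let $\lambda_j\to\infty$. Suppose that $u_j/\lambda_j$ tends to a vector with positive coordinates. In case {\rm(a)} with $d$ even, suppose also that $u_j$ is even. Then for large $j$, the vector $u_j$ is the size of the boundary of a simplicial $(d+1)$-polytope.
\end{lemma}

\begin{proof}
By Billera and Lee \cite{BilleraLee}, every sequence $(1,g_1,\dots,g_r)$ of non-negative integers with $g_{i+1}\le g_i^{\langle i\rangle}$ for $1\le i<r$ is the $g$-vector of such a polytope. Here $g_1=h_1-1$, and the Macaulay pseudopower satisfies $a^{\langle i\rangle}/a\to\infty$ as $a\to\infty$. This settles case (b). In case (a), write $u_j=da+(d-2)b$ with $0\le b<d$, and use the $g$-vector $(1,a-1,b,0,\dots,0)$.
\end{proof}

\subsection{Combinatorial properties and knot-theoretic obstructions}

A pure $d$-complex is \emph{constructible} if it is a simplex, or a finite set of points, or a union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. Boundaries of simplicial polytopes are shellable, and shellable complexes are constructible. A pseudomanifold is \emph{LC} if it arises from a tree of simplices by repeatedly identifying two adjacent boundary ridges. A sphere is LC if and only if, after the deletion of a facet, it collapses onto a complex of dimension at most $d-2$ \cite{BZ}.

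\begin{thm}[Benedetti--Ziegler \cite{BZ}]\label{thm:BZ}\leavevmode
\begin{compactenum}[\rm (i)]
\item There are at most $2^{d^2N}$ LC $d$-spheres with $N$ facets.
\item If $L$ is a $(d-2)$-dimensional subcomplex with $t$ facets of an LC $d$-sphere $Z$, then $\pi_1(Z-L)$ is generated by $t$ elements.
\item If a $d$-pseudomanifold is the union of two LC $d$-pseudomanifolds whose intersection is a strongly connected $(d-1)$-pseudomanifold, then it is LC. In particular, constructible balls and spheres are LC.
\end{compactenum}
\end{thm}

\begin{thm}\label{thm:knots}\leavevmode
\begin{compactenum}[\rm (i)]
\item Every knot is realized on three edges in some $3$-sphere \cite{Lickorish,HZ}. The group of the connected sum of $t$ trefoils needs at least $t+1$ generators \cite{Goodrick}.
\item No constructible $3$-sphere contains a non-trivial knot on three edges. Deleting any facet from a constructible $3$-sphere leaves a constructible ball \cite{HZ}.
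\item There is an LC patch $B_{13,55}$ that contains a trefoil on three edges \cite{BL}.
\item No shellable $3$-sphere contains two disjoint $3$-cycles that form a link of bridge number three. There is a constructible patch $C_{13}-\Delta'$ that contains such a link \cite{BM}.
\end{compactenum}
\end{thm}

\subsection{Areas of loops}

Let $\gamma$ be a closed edge walk in a simply connected complex $X$. Its \emph{area} $\Area_X(\gamma)$ is the least $a$ such that $\gamma$ is, up to backtracking, a product of $a$ conjugates of boundaries of triangles. The area of a word in a group presentation is defined in the same way, with relators in place of triangles. We put
\[
\beta(X)=\sup_\gamma\ \Area_X(\gamma)/\operatorname{length}(\gamma).
\]
The boundary of a triangle shows that $\beta\ge\frac13$ for every sphere.

\begin{thm}[Bridson \cite{Bridson}; compare Lishak \cite{Lishak}]\label{thm:Bridson}
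For every $m$ and all large $\ell$, there is a balanced presentation of the trivial group, of total length at most $\ell$, that is Andrews--Curtis trivial and in which some generator has area greater than $\exp_m(\ell)$.
\end{thm}

This is the area estimate from which the lower bound on Andrews--Curtis moves in \cite[Theorem~A]{Bridson} is derived.

\section{Planting patches}

In this section, $P=Y-\Delta$ is a patch, $Y$ has $k$ facets, and $K=(d+1)!\,k^2$. We first plant copies of $P$ in spheres that have few of them.

\begin{lemma}\label{lem:plant}
Let $1\le M<N$. Let $\mathcal F$ be a family of spheres with $N$ facets, each with at most $M$ occurrences of $P$. Let $\mathcal B$ be the family obtained from its members by substituting $P$ for $M$ facets, in all possible ways. Then
\[
w(\mathcal B)\ \ge\ \frac{w(\mathcal F)}{(d+1)!\,N}\left(\frac{w(Y)\,N}{e(K+1)M}\right)^{M}.
\]
\end{lemma}

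\begin{proof}
For each $X\in\mathcal F$ there are $\binom NM\ge(N/M)^M$ sets $E$ of $M$ facets. The pair $(X,E)$ produces a sphere $Z$ of weight $w(X)w(Y)^M$.

An occurrence of $P$ in $Z$ either is an occurrence in $X$, or contains one of the fewer than $kM$ new facets. By Lemma~\ref{lem:patch}(i), $Z$ has at most $(K+1)M$ occurrences. So there are at most $\binom{(K+1)M}{M}\le(e(K+1))^M$ possibilities for the set of planted ones. Replacing each planted patch with a facet recovers $(X,E)$ up to isomorphism. This determines $X$, and it determines $E$ up to an automorphism of $X$. Hence $Z$ arises from at most $(d+1)!\,N\,(e(K+1))^M$ pairs.
\end{proof}

Planting changes the size. To reach a prescribed size, we assemble many small spheres inside a host.

\begin{lemma}\label{lem:assemble}
Let $H$ be a sphere with $t\ge1$ chosen facets. Let $\mathcal B$ be a family of spheres of the same size, each turned into a patch by deleting one facet. Let $\mathcal E$ be the family obtained by substituting such patches for the chosen facets of $H$, in all possible ways. If the members of $\mathcal E$ have $N$ facets, then
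\[
w(\mathcal E)\ \ge\ \frac{w(H)\,w(\mathcal B)^t}{(d+1)!\,N\,(eN/t)^{(d+2)t}} .
\]
\end{lemma}

\begin{proof}
We bound the number of tuples in $\mathcal B^t$ that produce a given $Z$. Mark in $Z$ the ridges that bound the $t$ patches, and one facet in each patch. We mark at most $(d+1)t$ of the $(d+1)N/2$ ridges, and $N\ge2t$. So there are at most $(eN/t)^{(d+1)t}(eN/t)^t$ possible markings.

Delete from the dual graph of $Z$ the edges that cross marked ridges. The patches are the components that contain a marked facet. Replacing each of them with a facet gives a copy of $H$, which can be identified with $H$ in at most $(d+1)!\,N$ ways. These data determine the tuple.
\end{proof}

Let $\mathcal C$ be a class of spheres. A \emph{block} is obtained from a member of $\mathcal C$ by deleting one facet and substituting $P$ for some of the others. A \emph{$(\mathcal C,P)$-composite} is obtained from the boundary of a simplicial polytope by substituting blocks for some of its facets. Write $\mathcal D_s$ for the family of composites of size $s$.

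\begin{prop}\label{prop:rare}
Fix $\mathcal C$, $P$, $A>1$, and one of the two notions of size. There is a $\delta>0$ such that the following holds for all admissible $s$ with $|s|$ large. If $\mathcal F\subseteq\mathcal C$ consists of at most $A^{|s|}$ spheres of size $s$, each with at most $\delta|s|$ occurrences of $P$, then
\[
w(\mathcal F)\le e^{-\delta|s|}\,w(\mathcal D_s).
\]
\end{prop}

The idea is that planting $\delta|s|$ patches gains entropy of order $\delta\log(1/\delta)$ per facet, whereas making room for them costs only $O(\delta)$.

\begin{proof}
Choose $L\ge1$ such that $s(Y)\le\frac L2\,s/|s|$ coordinatewise, for all admissible $s$. Put
\[
\theta=L\delta,\qquad G=\log\frac{w(Y)}{e(K+1)\delta},
\]
and choose $\delta$ so small that $\theta<\frac12$ and
\begin{equation}\label{eq:delta}
G/2>L(\log A+2\xi)+1 .
\end{equation}
Suppose that the conclusion fails for families $\mathcal F_j$ of sizes $s_j$, with $|s_j|\to\infty$. These families are non-empty. After passing to a subsequence,
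\[
\frac{s_j}{|s_j|}\to z\qquad\text{and}\qquad\frac{\log w(\mathcal F_j)}{|s_j|}\to h,
\]
where $z$ has positive coordinates and $|h|\le\log A+\xi$. By assumption,
\begin{equation}\label{eq:upper}
\limsup_j\frac{\log w(\mathcal D_{s_j})}{|s_j|}\le h+\delta .
\end{equation}

Apply Lemma~\ref{lem:plant} to $\mathcal F_i$, with $M_i=\lceil\delta|s_i|\rceil$. We get a family $\mathcal B_i$ of spheres of size $b_i=s_i+M_i\,s(Y)$, and
\begin{equation}\label{eq:gain}
\liminf_i\frac{\log w(\mathcal B_i)}{|s_i|}\ge h+\delta G .
\end{equation}
Turn each member of $\mathcal B_i$ into a block by deleting a facet outside the planted patches.

Now fix a large $i$ and let $j\to\infty$. Put
\[
t_j=\left\lfloor(1-\theta)\frac{|s_j|}{|s_i|}\right\rfloor,\qquad u_j=s_j-t_jb_i .
\]
Then $u_j/|s_j|$ tends to $y_i=z-(1-\theta)b_i/|s_i|$. We have $|y_i|\le\theta$, since $|b_i|\ge|s_i|$. Moreover, by the choice of $L$,
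\[
\lim_{i\to\infty} y_i=\theta z-(1-\theta)\,\delta\,s(Y)\ge\tfrac\theta2\,z .
\]
So for large $i$, the vector $y_i$ has positive coordinates and $|y_i|>1/|s_i|$. In case (a) with $d$ even, $u_j$ is even because $s_j$ and $b_i$ are. By Lemma~\ref{lem:host}, for large $j$ there is a polytopal sphere $H_j$ of size $u_j$. It has more than $t_j$ facets, and
\[
\log w(H_j)\ge-\xi\theta|s_j|-o(|s_j|).
\]
Substituting $t_j$ blocks into $H_j$ gives composites of size exactly $s_j$. By Lemma~\ref{lem:assemble},
\[
\liminf_j\frac{\log w(\mathcal D_{s_j})}{|s_j|}\ \ge\ (1-\theta)\,\frac{\log w(\mathcal B_i)-(d+2)\log(2e|s_i|)}{|s_i|}-\xi\theta .
\]
The left side does not depend on $i$. Letting $i\to\infty$ and using \eqref{eq:gain} and \eqref{eq:delta}, we see that it is at least
\[
(1-\theta)(h+\delta G)-\xi\theta\ \ge\ h+\delta\bigl(G/2-L(\log A+2\xi)\bigr)\ >\ h+\delta .
\]
This contradicts \eqref{eq:upper}.
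\end{proof}

\section{Knots and typical spheres}

\begin{proof}[Proof of Main Theorem \ref{main:LC}]
Let $\mathcal C$ be the class of spheres $X$ such that $\sd^qX$ is LC.

First, $\mathcal C$ grows at most exponentially. A complex is determined by its barycentric subdivision together with the subset of original vertices. If $X$ has $N$ facets, then $\sd^qX$ has $((d+1)!)^qN$ facets, and each intermediate subdivision has $O(N)$ vertices. So the bound follows from Theorem~\ref{thm:BZ}(i).

Next we find a patch that occurs in no member of $\mathcal C$. Put
\[
t=3\cdot2^{d-3}\,((d-1)!)^q .
\]
By Theorem~\ref{thm:knots}(i), some $3$-sphere contains a sum of $t$ trefoils on three edges. Suspend the sphere and the knot $d-3$ times. We get a $d$-sphere $Y$ and a $(d-2)$-dimensional subcomplex $L$ with $3\cdot2^{d-3}$ facets. Suspension does not change the homotopy type of the complement, so $\pi_1(Y-L)$ needs more than $t$ generators.

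Let $P=Y-\Delta$ for any facet $\Delta$; then $L\subset P$. If $P$ occurs in $Z$, then $\pi_1(Z-L)\cong\pi_1(Y-L)$ by Lemma~\ref{lem:patch}(ii). The subcomplex $\sd^qL$ of $\sd^qZ$ has exactly $t$ facets. By Theorem~\ref{thm:BZ}(ii), $\sd^qZ$ is not LC.

Proposition~\ref{prop:rare} therefore applies to the family of all members of $\mathcal C$ of a given size. Since composites are spheres, sizes (a) and (b) give the two statements.
\end{proof}

For the hierarchy we need to know that the composites stay in the next class.

\begin{lemma}\label{lem:closed}
Let $X$ be a constructible ball or sphere, and substitute patches for some of its facets. If all these patches are constructible, so is the result. If they are all LC, so is the result.
\end{lemma}

\begin{proof}
We induct along the construction of $X$. The case of a simplex is the hypothesis. Otherwise $X=X_1\cup X_2$, where $X_1$ and $X_2$ are constructible balls that meet in a constructible $(d-1)$-ball or $(d-1)$-sphere. Substitution affects only the interiors of facets, so it leaves this intersection unchanged. Now apply the definition of constructibility, or Theorem~\ref{thm:BZ}(iii).
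\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:hierarchy}]
The last inclusion is covered by Main Theorem~\ref{main:LC}. The other three classes grow at most exponentially, by Theorem~\ref{thm:BZ}.

Let $\mathcal C$ be the class of shellable $3$-spheres, and let $P=C_{13}-\Delta'$. By Theorem~\ref{thm:knots}(iv) and Lemma~\ref{lem:patch}(ii), $P$ occurs in no member of $\mathcal C$. Every block is constructible, by Theorem~\ref{thm:knots}(ii) and Lemma~\ref{lem:closed}. By the same lemma, every composite is constructible. Proposition~\ref{prop:rare} gives the claim for the first inclusion.

For the second, let $\mathcal C$ be the class of constructible $3$-spheres, and let $P=B_{13,55}$. By Theorem~\ref{thm:knots}(ii,iii), $P$ occurs in no member of $\mathcal C$. The same two applications of Lemma~\ref{lem:closed} show that all blocks and all composites are LC, and Proposition~\ref{prop:rare} applies again.
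\end{proof}

\section{Patches of growing size}

Proposition~\ref{prop:rare} gives no control on how large $N$ has to be in terms of $P$. We get around this by applying it only once, to the smallest patch. Copies of that patch can then be traded for copies of any other, without changing $N$.

A vertex of a sphere is \emph{stacked} if it has exactly $d+1$ neighbours. The stars of stacked vertices are exactly the occurrences of the patch $P_0$ obtained from the boundary of the $(d+1)$-simplex. To \emph{unstack} such a vertex $u$ is to replace its star with the simplex $\Theta_u$ on its neighbours. This lowers the number of facets by $d$.

In a sphere with more than $2d+2$ facets, any set of stacked vertices can be unstacked simultaneously. Indeed, if $\Theta_u$ were already a facet, or if $\Theta_u=\Theta_v$ for some $v\ne u$, the sphere would contain a $d$-sphere with at most $2d+2$ facets, and hence be equal to it. Also, two stacked vertices $u,v$ cannot be adjacent, since then $\Theta_u$ would be a facet containing $v$.

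\begin{proof}[Proof of Main Theorem \ref{main:pattern}]
Apply Proposition~\ref{prop:rare} to $P_0$ and the class of all spheres, with size (a). It gives an $\varepsilon\in(0,1/d)$ with the following property for large $N$. In any family of at most $A^N$ spheres with $N$ facets, the members with fewer than $\varepsilon N$ stacked vertices have share at most $e^{-\varepsilon N}$.

Write $K=(d+1)!\,k^2$ as before. Choose $C$ such that, for all $k\ge1$,
\begin{equation}\label{eq:C}
C^k\ \ge\ 4e^2d\,K\,e^{\xi k}\,(2/\varepsilon)^k .
\end{equation}
Let $P=Y-\Delta$ be as in the statement. Let $\mathcal S$ be the family of all spheres with $N$ facets. Let $\mathcal G\subseteq\mathcal S$ consist of those with at least $\varepsilon N$ stacked vertices and no occurrence of $P$. Put
\[
a=\lfloor N/C^k\rfloor,\qquad M=da,\qquad j=(k-2)a .
\]
By \eqref{eq:C} we have $j\le\varepsilon N/2$ and $M\le N/2$. Hence $N-dj\ge N/2$.

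Take $X\in\mathcal G$ and unstack a set $J$ of $j$ vertices. In the resulting sphere $X^-$, substitute $P$ for a set $E$ of $M$ facets. The new sphere $Z$ has $N-dj+M(k-2)=N$ facets, and $w(X)\le e^{\xi kM}w(Z)$. For each $X$, the number of pairs $(J,E)$ is at least
\[
\binom{\lceil\varepsilon N\rceil}{j}\Bigl(\frac N{2M}\Bigr)^M .
\]

Conversely, fix $Z$. Since $P$ does not occur in $X$, every occurrence of $P$ in $Z$ contains a facet that is not in $X$. There are at most $j+kM\le2kM$ such facets. So $Z$ has at most $2KM$ occurrences, by Lemma~\ref{lem:patch}(i). Choosing $M$ of them recovers $X^-$ and $E$. Choosing $j$ facets of $X^-$ then recovers the triple $(X,J,E)$ up to isomorphism. Thus $Z$ arises from at most
\[
(2eK)^M\binom Nj\,(d+1)!\,N
\]
triples.

Since $j\le\varepsilon N/2$, we have $\binom Nj\big/\binom{\lceil\varepsilon N\rceil}j\le(2/\varepsilon)^j\le(2/\varepsilon)^{kM}$. Double counting and \eqref{eq:C} now give
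\[
\frac{w(\mathcal G)}{w(\mathcal S)}\ \le\ (d+1)!\,N\left(4eK\,e^{\xi k}\Bigl(\frac2\varepsilon\Bigr)^k\frac MN\right)^{M}\le\ (d+1)!\,N\,e^{-M}.
\]
Because $N/C^k\ge\sqrt N$ and $d\ge3$, we have $M\ge\frac32N/C^k$. Also $C^{-k}\le\varepsilon/2$. So the family in the statement has share at most
\[
e^{-\varepsilon N}+(d+1)!\,N\exp\bigl(-\tfrac32N/C^k\bigr)\ \le\ \exp(-N/C^k),
\]
once $N$ exceeds a bound that does not depend on $P$.
\end{proof}

\section{The Pachner walk}

A sphere that contains a remote patch need not, a priori, be remote itself: the walk might use the rest of the sphere to simplify the patch. We therefore work with the invariant $\beta$, which is inherited from patches and changes slowly under flips.

\begin{lemma}\label{lem:beta}\leavevmode
\begin{compactenum}[\rm (i)]
\item If $Y-\Delta$ occurs in $Z$, then $\beta(Y)\le\beta(Z)$.
\item There is a constant $C_0=C_0(d)$ such that $\beta(X)\le C_0^{\,T}$ whenever $X$ arises from the boundary of the $(d+1)$-simplex by $T$ flips.
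\end{compactenum}
\end{lemma}

\begin{proof}
(i) Every closed walk in $Y$ lies in $Y-\Delta$. The simplicial map of Lemma~\ref{lem:patch}(iii) fixes the walk and does not increase its area.

(ii) The boundary of a simplex has $\beta\le1$. Suppose that a flip turns $X$ into $X'$ by replacing a ball $B$ with a ball $B'$. Let $S$ be their common boundary and $X_0$ the common part of $X$ and $X'$. There are finitely many possibilities for $B$ and $B'$, and $S$ is simply connected because $d\ge3$. All implied constants below depend only on $d$.

Send each vertex of $B$ to a vertex of $S$, and each edge of $B$ to a walk in $S$ with the corresponding endpoints, fixing $S$. Extending by the identity gives a map $\rho$ from walks in $X$ to walks in $X_0$. It sends the boundary of each triangle to a walk of area $O(1)$ in $X_0$. Define $\rho'$ in the same way for $X'$.

Let $\gamma$ be a closed walk of length $\ell$ in $X'$. Then $\rho'\gamma$ has length $O(\ell)$. Since $B'$ is simply connected, $\gamma$ can be deformed into $\rho'\gamma$ across $O(\ell)$ triangles of $X'$. Applying $\rho$ to a filling of $\rho'\gamma$ in $X$ gives a filling in $X_0\subset X'$. Therefore
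\[
\Area_{X'}(\gamma)\le O(\ell)+O\bigl(\Area_X(\rho'\gamma)\bigr)\le O\bigl(\beta(X)\,\ell\bigr),
\]
where the last step uses $\beta(X)\ge\frac13$.
\end{proof}

The next lemma uses the construction of Lishak and Nabutovsky \cite{LN1}. We include the argument because we need a bound on areas and not only on distances.

\begin{lemma}\label{lem:hard}
Let $d\ge4$ and $m\ge1$. For all large $k$, some $d$-sphere $Y$ with at most $k$ facets has $\beta(Y)>\exp_m(k)$.
\end{lemma}

\begin{proof}
Take a presentation as in Theorem~\ref{thm:Bridson}, of length at most $\ell$, with a generator of area greater than $\exp_{m+2}(\ell)$. Triangulate its presentation complex with $O(\ell)$ simplices, and embed it linearly in the interior of a simplex in $\mathbb R^{d+1}$. This is possible by general position, since $d+1\ge5$. Cut the ambient simplex by $O(\ell)$ hyperplanes that define the embedded simplices, and subdivide barycentrically. We get a triangulation $T$ with $\ell^{O(1)}$ simplices, in which a subdivision $Q$ of the presentation complex is a full subcomplex.

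Let $Y$ be the boundary of the derived neighbourhood of $Q$. Its vertices are the simplices of $T$ that meet $Q$ but do not lie in $Q$, and its faces are the chains of such simplices. The presentation is Andrews--Curtis trivial, so the neighbourhood is a PL ball \cite{AC}. Thus $Y$ is a PL $d$-sphere with $\ell^{O(1)}$ facets.

The rule $\sigma\mapsto\sigma\cap Q$ defines a simplicial map $\pi\colon Y\to\sd Q$. The fibre over a vertex $\tau$ of $\sd Q$ is the barycentric subdivision of the part of $\link(\tau,T)$ spanned by the vertices outside $Q$. It is a deformation retract of the complement of $\link(\tau,Q)$ in the sphere $\link(\tau,T)$. That subcomplex has codimension at least three, so the fibre is non-empty and connected. Every edge $\tau\subset\tau'$ of $\sd Q$ lifts to an edge $\tau*v\subset\tau'*v$ of $Y$, where $v$ is a vertex of $\link(\tau',T)$ outside $Q$.

Let $\gamma$ be the loop in $\sd Q$ that runs along the chosen generator. By the previous paragraph, it lifts to a closed walk $\tilde\gamma$ in $Y$ of length $\ell^{O(1)}$, and $\Area_Y(\tilde\gamma)\ge\Area_{\sd Q}(\gamma)$.

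Delete one triangle of $\sd Q$ from each $2$-cell of the presentation complex, and retract the rest onto the $1$-skeleton of the presentation complex. This sends the boundary of every triangle either to the trivial word or to a conjugate of a relator or its inverse. Hence $\Area_{\sd Q}(\gamma)$ is at least the area of the generator, and
\[
\beta(Y)\ge\exp_{m+2}(\ell)/\ell^{O(1)}.
\]
It remains to take $\ell=\lfloor k^c\rfloor$ for a small constant $c>0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:walk}]
Let $N$ be large, and let $X$ be an $m$-reachable sphere with $N$ facets. There are at most $\exp_{m+2}(N)$ spheres with at most $\exp_m(N)$ facets. A shortest sequence of flips through such spheres visits none of them twice. So Lemma~\ref{lem:beta}(ii) gives
\[
\beta(X)\le\exp_{m+4}(N).
\]
Put $k=\lfloor\log\log\log N\rfloor$, so that $N\le\exp_4(k)$. By Lemma~\ref{lem:hard}, some sphere $Y$ with at most $k$ facets satisfies
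\[
\beta(Y)>\exp_{m+8}(k)\ge\exp_{m+4}(N).
\]
By Lemma~\ref{lem:beta}(i), the patch $Y-\Delta$ occurs in no $m$-reachable sphere with $N$ facets.

Suppose that there are at most $A^N$ such spheres. The constant $C$ of Main Theorem~\ref{main:pattern} satisfies $C^k=(\log\log N)^{O(1)}\le\log N$. So that theorem applies, and their share is at most $e^{-N/\log N}$.
\end{proof}

\section{Open problems}

\begin{compactitem}
\item Are almost all $d$-spheres with $n$ vertices unshellable? Our method would need a way of planting knots without adding vertices.
\item Can the first alternative in Main Theorem~\ref{main:walk} be excluded?
\item Are two independent random $4$-spheres with $N$ facets typically at non-elementary bistellar distance from each other?
\item For which $N$ does the proportion of LC $3$-spheres first drop below one half?
\end{compactitem}

\end{document}
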